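\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\qed{\hfill$\Box$\medskip}
\newcommand{\ex}{\mathrm{ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conj}[theorem]{Conjecture}

\title{The second term in Ore's Conjecture on color-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_k(n)$ be the least size of a $k$-critical graph of order $n$. Kostochka and Yancey proved that $f_k(n)\geq F(k,n):=\frac{(k+1)(k-2)n-k(k-3)}{2(k-1)}$. Ore's Conjecture from 1967 predicts that $f_k(n)$ exceeds $F(k,n)$ by about $p(k-1-p)/2$, where $p$ is the remainder of $n-1$ modulo $k-1$. This term can be as large as $(k-1)^2/8$, but for large $n$ only an excess of $1$ was known. We prove that for all sufficiently large $k$ and all $n$,
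$$f_k(n)\geq F(k,n)+(1-k^{-1/6})\,\frac{p(k-1-p)}{2}.$$
So the conjectured second term is asymptotically correct, uniformly in $n$. It follows that the conjecture fails for at most $k^{17/6}/12$ values of $n$. The exact conjecture remains open.
\end{abstract}

\section{Introduction}

A graph is $k$-{\em critical} if it has no proper coloring with $k-1$ colors, while all its proper subgraphs have one. Such a graph is $(k-1)$-edge-connected. For $k\geq 4$, $k$-critical graphs of order $n$ exist exactly when $n=k$ or $n\geq k+2$. We write $f_k(n)$ for the least number of edges in such a graph. The problem of determining this function goes back to Dirac~\cite{D}.

The values for $n\leq 2k$ are known. Gallai~\cite{G} showed that
\begin{equation}\label{gallai}
f_k(n)=\tfrac12\big((k-1)n+(n-k)(2k-n)\big)-1\qquad\mbox{for } k+2\leq n\leq 2k-1,
\end{equation}
and Kostochka and Stiebitz~\cite{KS} showed that $f_k(2k)=k^2-3$. Haj\'os' construction gives
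\begin{equation}\label{hajos}
f_k(n+k-1)\leq f_k(n)+\frac{(k+1)(k-2)}{2}.
\end{equation}

\begin{conj}[Ore~\cite{O}]\label{ore}
Equality holds in (\ref{hajos}) for all $k\geq 4$ and $n\geq k+2$.
\end{conj}

The main result toward this conjecture is the following.

\begin{theorem}[Kostochka and Yancey~\cite{KY}]\label{ky}
If $k\geq 4$, then every $k$-critical graph of order $n$ has at least
$$F(k,n):=\frac{(k+1)(k-2)n-k(k-3)}{2(k-1)}$$
edges.
\end{theorem}

(In our notation $F(k,n)$ is not rounded up.) Let $p\in\{0,\ldots,k-2\}$ be the remainder of $n-1$ modulo $k-1$. Starting from the known values for $k+2\leq n\leq 2k$ and iterating (\ref{hajos}), one gets $f_k(n)\leq U(k,n)$, where $U(k,n)=F(k,n)$ if $p=0$, and
\begin{equation}\label{upper}
U(k,n)=F(k,n)+\frac{p(k-1-p)}{2}-\frac{k-1-p}{k-1}\qquad\mbox{if } p\geq 1.
\end{equation}
Conjecture~\ref{ore} says that $f_k(n)=U(k,n)$ for all $n\geq k+2$. Thus Theorem~\ref{ky} settles the case $p=0$, and for other $p$ it leaves a gap of up to about $k^2/8$ edges.

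Later Kostochka and Yancey~\cite{KY2} described the graphs attaining their bound, and proved that for $k\geq 6$ every other $k$-critical graph has at least $F(k,n)+1$ edges. Their result confirms the conjecture for $k=5$ and for three more residue classes with $k\in\{6,7\}$. To our knowledge, $F(k,n)+1$ has remained the best lower bound for $p\neq 0$, large $k$ and large $n$. Stronger bounds are known when large cliques are forbidden~\cite{GLP,KP}; for recent work on the list version see~\cite{B}.

Our main result closes all but a vanishing fraction of the gap, in every residue class.

\begin{theorem}\label{main}
There is $k_0$ such that for $k\geq k_0$, every $k$-critical graph of order $n$ has at least
$$F(k,n)+\big(1-k^{-1/6}\big)\,\frac{p(k-1-p)}{2}$$
edges, where $p$ is the remainder of $n-1$ modulo $k-1$.
\end{theorem}

By (\ref{upper}), the factor $1-k^{-1/6}$ cannot be replaced by $1$. The two corollaries below are derived in Section~\ref{sharp}.

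\begin{cor}\label{c1}
For $k\geq k_0$ and $n\geq k+2$,
$$0\leq U(k,n)-f_k(n)\leq k^{-1/6}\,\frac{p(k-1-p)}{2}\leq \frac{k^{11/6}}{8}.$$
In particular, $\limsup_{n\to\infty}\big(f_k(n)-F(k,n)\big)=\left(\frac18-o(1)\right)k^2$ as $k\to\infty$. Moreover, $U(k,n)-f_k(n)=O(n\log n)$ for all $k\geq4$ and $n\geq k+2$, with an absolute implied constant.
\end{cor}

For $n=O(k)$, the last statement determines $f_k(n)$ up to $O(k\log k)$. The next corollary improves the bound $k^3/12$ of~\cite{KY} on the number of exceptions to Conjecture~\ref{ore}.

\begin{cor}\label{c2}
For each $k\geq k_0$, equality in (\ref{hajos}) fails for at most $k^{17/6}/12$ values of $n\geq k+2$.
\end{cor}

In Section~\ref{cliques} we show that a sparse critical graph can be partitioned into cliques whose typical size is close to $k$. In Section~\ref{class} we use this in an induction on the number of colors, which gives the conjectured bound up to an error $O(n\log n)$. In Section~\ref{prelim} we apply the potential method of~\cite{KY} to a minimal counterexample to Theorem~\ref{main}, with a potential that has a periodic term. In Section~\ref{proof} we deduce that this counterexample has so few vertices that the error $O(n\log n)$ is negligible.

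We write $[q]=\{1,\ldots,q\}$ and $x^+=\max\{x,0\}$. For vertex sets $A$ and $B$, $e(A)$ counts the edges inside $A$, and $e(A,B)$ counts the edges between $A$ and $B$. For a function $g$ on vertices, $g(A)=\sum_{v\in A}g(v)$. All constants $C_i$ are absolute.

\section{Cliques and list colorings}\label{cliques}

A {\em $q$-pair} $(H,L)$ is a graph $H$ with a list $L(v)\subseteq[q]$ at each vertex. It is {\em critical} if $H$ is not $L$-colorable, but $H-v$ is $L$-colorable for every $v$. Every non-colorable pair contains a critical one as an induced subgraph. A $(q+1)$-critical graph with all lists equal to $[q]$ is a critical $q$-pair.

Let $V=V(H)$, and put
$$t(v)=d(v)-|L(v)|,\qquad \mu(v)=q-|L(v)|.$$
Then $d(v)+\mu(v)=q+t(v)$, and in a critical pair $t(v)\geq0$ for all $v$. The {\em excess} of $T\subseteq V$ is
\begin{equation}\label{exdef}
\ex(T)=t(T)+\mu(T)+e(T,V-T)=2\big(e(T)+e(T,V-T)+\mu(T)\big)-q|T|,
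\end{equation}
and the excess of the pair is $\ex(V)$. For a partition $\mathcal K$ of a vertex set into cliques (single vertices are allowed), let
$$\Lambda(\mathcal K)=\sum_{K\in\mathcal K}|K|(q-|K|).$$

\begin{theorem}\label{partition}
There is $C_1\geq1$ such that for $q\geq2$, the vertex set $V$ of every critical $q$-pair has a partition $\mathcal K$ into cliques with
$\Lambda(\mathcal K)\leq C_1\big(\ex(V)+|V|\ln q\big)$.
\end{theorem}

The closest earlier result is due to Kelly and Postle~\cite{KP}. They proved that for some $\varepsilon>0$ and large $k$, list-critical graphs with lists of size $k-1$ and clique number $\omega\leq k-\log^{10}k$ have average degree at least $(1+\varepsilon)(k-1)-\varepsilon\omega-1$. We need control of the cliques at most vertices, and lists of different sizes, so we give a proof. The two lemmas below adapt the methods of Reed~\cite{R} and of Molloy and Reed~\cite{MR}. Saving colors through differences of lists and through the order of coloring is an idea from~\cite{KP1,KP}.

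For bounded $q$, the partition into single vertices proves Theorem~\ref{partition} once $C_1$ is large. So in the rest of this section $q$ is sufficiently large.

\begin{lemma}\label{near}
Let $(H,L)$ be a critical $q$-pair, and let $K\subseteq V$ with $q/4\leq|K|\leq2q$. For $u\in K$, let $\nu(u)$ be the number of non-neighbors of $u$ in $K-u$, and let
$$y(u)=t(u)+\mu(u)+e(u,V-K)+\nu(u)+\ln q.$$
Then $K$ has a partition $\mathcal K$ into cliques with $\Lambda(\mathcal K)\leq2000\,y(K)$.
\end{lemma}

\noindent{\bf Proof.} Write $y(K)=\sigma q$, so $\sigma\geq1$. If $\sigma\geq q/1000$, use single vertices. Suppose $\sigma<q/1000$. Each $u\in K$ has at least $q-y(u)$ neighbors in $K$, and some $u$ has $y(u)\leq4\sigma$. Hence $|K|\geq q-4\sigma$. Let $K'=\{u\in K: y(u)\leq q/20\}$ and $j=\lceil20\sigma\rceil$. Then $|K-K'|\leq20\sigma$ and $j\leq21\sigma$.

Suppose that $K'$ contains $j$ disjoint pairs of nonadjacent vertices. Take an $L$-coloring of $H-K'$. Each vertex of $K'$ still has at least $q-q/20-20\sigma\geq0.9q$ available colors. So we can give both vertices of each pair the same color, using different colors for different pairs.

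Say that a vertex {\em sees} a pair if it is adjacent to both of its members. Each pair is seen by all but at most $q/10$ vertices of $K$. So at most $q/5$ vertices of $K$ see fewer than $j/2$ pairs. Also, at most $q/10$ vertices of $K$ have $t(u)\geq j/2$. Thus the set $Z$ of uncolored $u\in K'$ that see at least $j/2$ pairs and have $t(u)<j/2$ satisfies $|Z|\geq q-66\sigma-0.3q\geq0.6q$.

Every uncolored $u\in K'-Z$ has more than $q/2>t(u)$ neighbors in $Z$, so we can color these vertices greedily. After that we can color $Z$ greedily, because more than $t(u)$ colors are repeated on the neighborhood of each $u\in Z$. This is an $L$-coloring of $H$, a contradiction.

Therefore, deleting from $K'$ a maximal family of disjoint nonadjacent pairs leaves a clique $Q$ with $|K-Q|\leq62\sigma$ and $q-|Q|\leq66\sigma$. The partition into $Q$ and single vertices has $\Lambda\leq62\sigma q+2q\cdot66\sigma\leq200\,y(K)$.\qed

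We use Talagrand's inequality in the following form~\cite[Section 7.7]{AS}. Let $Y$ be a nonnegative integer function of independent trials. Suppose that changing one trial changes $Y$ by at most $1$, and that whenever $Y\geq s$, the outcomes of some at most $3s$ trials already force $Y\geq s$. Then $\Pr[Y\leq s-x\sqrt{3s}]\Pr[Y\geq s]\leq e^{-x^2/4}$ for all $s,x\geq0$. It follows that a median of $Y$ is within $O(1+\sqrt{{\bf E}Y})$ of ${\bf E}Y$, and that for an absolute constant $c>0$,
\begin{equation}\label{tal}
\Pr\big[|Y-{\bf E}Y|>W/400\big]\leq e^{-cW}\qquad\mbox{whenever } W\geq\max\{{\bf E}Y,1/c\}.
\end{equation}

\begin{lemma}\label{random}
There is $C_0\geq1$ with the following property. Let $(H,L)$ be a non-colorable $q$-pair with maximum degree at most $2q$ and with $t(v)\geq0$ for all $v$. Fix a linear order on $V$. Then some vertex $v$ satisfies the following, with $\tau=t(v)+\ln q$:\\
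(a) at most $C_0\tau$ neighbors of $v$ come after $v$;\\
(b) $\sum_{u\in N(v)}|L(u)-L(v)|\leq C_0\tau q$;\\
(c) the sum of $|L(u)\cap L(u')|$ over nonadjacent pairs $\{u,u'\}\subseteq N(v)$ is at most $C_0\tau q^2$.
\end{lemma}

\noindent{\bf Proof.} Let $C_0$ be large, and suppose that no such vertex exists. Let each vertex pick a color from $[2q]$ uniformly and independently. A vertex {\em keeps} its color if this color is in its list and no neighbor picked it. For each $v$ we define a good event.

If $v$ violates (a), the good event is that more than $t(v)$ later neighbors of $v$ pick colors outside $[q]$. By Chernoff's bound, it fails with probability at most $e^{-C_0\tau/16}\leq q^{-5}$.

Otherwise $v$ violates (b) or (c). A {\em witness of color $\alpha$} is either a set $\{u\}\subseteq N(v)$ with $\alpha\in L(u)-L(v)$, or a nonadjacent pair $\{u,u'\}\subseteq N(v)$ with $\alpha\in L(u)\cap L(u')$. It is {\em active} if all its vertices pick $\alpha$. Let $W_1$ and $W_2$ be the sums in (b) and (c), and let $W=W_1/q+W_2/q^2$. Then $W>C_0\tau$. Let $Y_1$ be the number of colors that have an active witness. Let $Y_2$ be the number of colors that have an active witness in which some vertex does not keep its color. Then ${\bf E}Y_2\leq{\bf E}Y_1\leq W$.

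Fix a witness of color $\alpha$. Consider the event that it is active, and that no other vertex adjacent to $v$ or to a member of the witness picks $\alpha$. In this event, $\alpha$ is counted by $Y_1-Y_2$. For different witnesses of the same color these events are disjoint. Hence
$${\bf E}(Y_1-Y_2)\geq\frac W4\Big(1-\frac1{2q}\Big)^{6q}\geq\frac W{100}.$$
Whether $\alpha$ is counted by $Y_i$ is an increasing function of the set of vertices that pick $\alpha$, and three picks suffice to certify it. So (\ref{tal}) applies to $Y_1$ and to $Y_2$. The good event for $v$ is $Y_1-Y_2>t(v)$. Since $W/200>t(v)$, it fails with probability at most $2e^{-cW}\leq q^{-5}$.

The good event for $v$ depends only on the picks within distance $2$ of $v$. So it is mutually independent of all but $O(q^4)$ of the others. By the Lov\'asz Local Lemma~\cite{AS}, all good events can hold at once. Fix such picks, retain the kept colors, and color the other vertices greedily in the given order.

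When we reach $v$, there are two possibilities. Either more than $t(v)$ of its neighbors are uncolored, or there are more than $t(v)$ colors each of which appears twice on $N(v)$, or appears on $N(v)$ and is not in $L(v)$. In both cases fewer than $d(v)-t(v)=|L(v)|$ colors of $L(v)$ are blocked. So $H$ is $L$-colorable, a contradiction.\qed

\noindent{\bf Proof of Theorem~\ref{partition}.} Let $A=2000C_0$. For $B\subseteq V$, put
$$S(B)=t(B)+|B|\ln q,\qquad \Phi(B)=A\,S(B)+\mu(B)+e(B,V-B).$$
We show that every nonempty $B$ has a nonempty subset $K$ with a partition into cliques for which $\Lambda\leq2000(\Phi(B)-\Phi(B-K))$. Applying this repeatedly, starting with $B=V$, gives a partition of $V$ with $\Lambda\leq2000\,\Phi(V)$. This proves the theorem. Note that
\begin{equation}\label{diff}
\Phi(B)-\Phi(B-K)=A\,S(K)+\mu(K)+e(K,V-B)-e(K,B-K).
\end{equation}

Let $d_B(v)$ be the number of neighbors of $v$ in $B$. For $K=\{v\}$, the right side of (\ref{diff}) is at least $(A+1)t(v)+q-2d_B(v)$. If this is at least $q/4$ for some $v\in B$, we are done. Otherwise, since $d_B(v)\leq q+t(v)$, every $v\in B$ satisfies
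$$t(v)\leq2q/A,\qquad d_B(v)\leq2q,\qquad \ell(v):=d_B(v)-t(v)\geq3q/8.$$

Take an $L$-coloring of $H-B$. At each $v\in B$ at least $\ell(v)$ colors remain available; let $L'(v)$ consist of exactly $\ell(v)$ of them. The pair $(H[B],L')$ is not colorable, and it has the same values $t(v)$. Order $B$ so that $\ell(v)+8C_0t(v)$ is non-increasing. Let $v$ and $\tau$ be given by Lemma~\ref{random}. Then $\tau\leq3q/A$.

Let $K$ be the set of neighbors $u\in B$ of $v$ that come before $v$ and satisfy $|L'(u)-L'(v)|\leq q/20$. By (a) and (b),
$$|K|\geq d_B(v)-21C_0\tau\geq\ell(v)-21C_0\tau\geq q/4.$$
Also $|K|\leq2q$. By the choice of the order, each $u\in K$ satisfies
\begin{equation}\label{order}
8C_0\big(t(v)-t(u)\big)\leq\ell(u)-\ell(v)\leq|L'(u)-L'(v)|.
\end{equation}
Summing over $K$ and using (b), we get $|K|\tau-S(K)\leq\tau q/8\leq|K|\tau/2$. Therefore
\begin{equation}\label{tauq}
\tau q\leq4|K|\tau\leq8S(K).
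\end{equation}

By (\ref{order}), for $u\in K$ we also have $\ell(v)-\ell(u)\leq8C_0t(u)\leq q/100$, and so $|L'(v)-L'(u)|\leq0.06q$. Thus any two vertices of $K$ have at least $3q/8-0.12q\geq q/4$ common colors in $L'$. By (c), in the notation of Lemma~\ref{near}, $\nu(K)\leq8C_0\tau q\leq64C_0S(K)$. Next,
\begin{align*}
e(K,B-K)&=\sum_{u\in K}d_B(u)-|K|(|K|-1)+\nu(K)\\
&=t(K)+\sum_{u\in K}\big(\ell(u)-\ell(v)\big)+|K|\big(\ell(v)-|K|+1\big)+\nu(K)\\
&\leq S(K)+(1+44+8)C_0\tau q\ \leq\ 425C_0S(K).
\end{align*}
Now (\ref{diff}) gives
$$\Phi(B)-\Phi(B-K)-y(K)=(A-1)S(K)-2e(K,B-K)-\nu(K)\geq0,$$
and Lemma~\ref{near} provides the required partition of $K$.\qed

\section{Removing a color class}\label{class}

For integers $m$ and $q\geq1$, let $h_q(m)=a(q-a)$, where $a\in\{0,\ldots,q-1\}$ and $a\equiv m\pmod q$. We write $h$ for $h_q$.

\begin{fact}\label{h}
(a) $h(-m)=h(m)$ and $h(m+m')\leq h(m)+h(m')$. In particular, $|h(m)-h(m')|\leq(q-1)|m-m'|$.\\
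(b) If $0\leq a\leq q$ and $0\leq y\leq q/2$, then $h(a+y)\leq h(a)+h(y)-2y\min\{a,q-a\}$.\\
(c) If $r=\ell(q-1)+b$ with $\ell\geq0$ and $0\leq b\leq q-2$, then
$$h(r+\ell)=h_{q-1}(r)+b,\qquad h(r+\ell+1)=h_{q-1}(r)+q-1-b,\qquad h(r)\leq h_{q-1}(r)+r.$$
\end{fact}

\noindent{\bf Proof.} For $0\leq a,y\leq q$, the difference $h(a)+h(y)-h(a+y)$ equals $2ay$ if $a+y\leq q$, and equals $2(q-a)(q-y)$ otherwise. This gives (a) and (b). The equalities in (c) hold because $r+\ell=\ell q+b$. The inequality follows from the first equality and (a).\qed

\begin{theorem}\label{weak}
There is $C_2$ such that every critical $q$-pair with $m$ vertices has excess at least $h_q(m)-E(m)$, where $E(m)=C_2\,m\log_2(2m)$.
\end{theorem}

\noindent{\bf Proof.} Let $C_3=2C_1+4$ and $C_2=8C_3+7$, and put $E(0)=0$. For $r,z\geq0$,
\begin{equation}\label{E}
E(r+z)\geq E(r)+E(z)+C_2\min\{r,z\}\qquad\mbox{and}\qquad E(r+z)\geq E(z)+C_2r.
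\end{equation}
Let $(H,L)$ be a counterexample with $m+q$ minimum. If $m\leq q$, then $\mu(v)\geq q-d(v)>q-m$ for all $v$, and so $\ex(V)\geq h(m)$. Hence $m>q$. Since $0\leq\ex(V)<h(m)-E(m)$, we have $q\geq2$ and
\begin{equation}\label{small}
\ex(V)+m\ln q\leq q^2,\qquad m\leq q^2.
\end{equation}

By (\ref{exdef}), for $W\subseteq T\subseteq V$,
\begin{equation}\label{step}
\ex(T)-\ex(T-W)=2\big(e(W)+e(W,V-T)+\mu(W)\big)-q|W|.
\end{equation}
We first show that
\begin{equation}\label{chain}
\ex(T)\geq h(|T|)-E(|T|)\qquad\mbox{for every } T\subsetneq V.
\end{equation}
This is clear for $T=\emptyset$. Otherwise, color $H-T$, and delete from the lists in $T$ the colors of colored neighbors. The resulting pair contains a critical $q$-pair on some $W\subseteq T$. Its excess is at most the right side of (\ref{step}), and by minimality it is at least $h(|W|)-E(|W|)$. Since $h-E$ is subadditive, (\ref{chain}) follows by induction on $|T|$.

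\medskip
{\em Choosing a color.} Fix a vertex $v_0$ and an $L$-coloring of $H-v_0$ with color classes $V_1,\ldots,V_q$. Let $M_\alpha=\{u:\alpha\notin L(u)\}$. Let $U_\alpha$ be the set of vertices outside $V_\alpha\cup M_\alpha$ with no neighbor in $V_\alpha$. At least $|K|-1$ colors appear on any clique $K$, so a vertex of $K$ lies in at most $q-|K|+1$ of the sets $U_\alpha$. By Theorem~\ref{partition} and (\ref{small}), $\sum_\alpha|U_\alpha|\leq(C_1+1)q^2$.

Since $d(u)\leq q+t(u)$, for each $\alpha$ we have $m\leq(q+1)|V_\alpha|+t(V_\alpha)+|U_\alpha|+|M_\alpha|$. Also $\sum_\alpha q|V_\alpha|\leq qm$ and $\sum_\alpha|M_\alpha|=\mu(V)$. Therefore
$$\sum_\alpha(q|V_\alpha|-m)^+\leq\sum_\alpha(m-q|V_\alpha|)^+\leq m+\ex(V)+\sum_\alpha|U_\alpha|\leq(C_1+3)q^2.$$
So we can fix a color $\alpha$ with
\begin{equation}\label{alpha}
|U_\alpha|\leq C_3q\qquad\mbox{and}\qquad q|V_\alpha|\leq m+C_3q.
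\end{equation}

{\em Removing it.} Extend $V_\alpha$ to a maximal independent subset $I$ of $V-M_\alpha$. The graph $H-I$ is not colorable from the lists $L(u)-\alpha$. So, with these lists, it contains a critical $(q-1)$-pair on some set $R$; let $\ex'$ be the excess of that pair. Put $T=V-R$, so that $I\subseteq T$. Write
$$z=|T|,\qquad r=|R|=\ell(q-1)+b\ \mbox{ with }0\leq b\leq q-2,\qquad h'=h_{q-1}(r).$$
We have $\ex'\geq0$, and by minimality $\ex'\geq h'-E(r)$. By (\ref{exdef}), $\ex'=2e(R)+2\mu(R)-2|R\cap M_\alpha|-(q-1)r$. So by (\ref{step}),
\begin{equation}\label{A}
\ex(V)=\ex'-r+2|R\cap M_\alpha|+\ex(T).
\end{equation}

Let $J\subseteq I$ and $j=|J|$. Suppose that all but at most $g$ vertices of $R-M_\alpha$ have a neighbor in $J$. By (\ref{step}), $\ex(T)\geq\ex(T-J)+2e(J,R)-qj$. Together with (\ref{A}) and (\ref{chain}), this gives
$$\ex(V)\geq h'-E(r)+r-2g-qj+h(z-j)-E(z).$$
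By Fact~\ref{h}, $h(m)\leq h(r+j)+h(z-j)\leq h'+b+(q-1)|j-\ell|+h(z-j)$. Hence
\begin{equation}\label{B}
\ex(V)\geq h(m)-E(r)-E(z)-2g-j-2(q-1)(j-\ell)^+.
\end{equation}
In each of the four cases below, (\ref{E}) yields $\ex(V)\geq h(m)-E(m)$, a contradiction. Note that $z\leq q/2$ implies $z<r$.

\medskip
CASE 1: $z\geq r$. By (\ref{A}), (\ref{chain}) and Fact~\ref{h},
$$\ex(V)\geq h'-E(r)-r+h(z)-E(z)\geq h(m)-E(r)-E(z)-2r.$$

CASE 2: $q/2<z<r$. Apply (\ref{B}) with $J=V_\alpha$ and $g=|U_\alpha|$. By (\ref{alpha}), $(q-1)(j-\ell)\leq m+C_3q-(r-q)=z+(C_3+1)q$. Since $j\leq z$ and $q<2z$, we get $\ex(V)\geq h(m)-E(r)-E(z)-(8C_3+7)z$.

\medskip
CASE 3: $z\leq q/2$ and $|I|\leq\ell$. By the maximality of $I$, we can apply (\ref{B}) with $J=I$ and $g=0$. It gives $\ex(V)\geq h(m)-E(r)-E(z)-z$.

\medskip
CASE 4: $z\leq q/2$ and $|I|\geq\ell+1$. Let $b'=q-1-b$, so that $h'=bb'$. Suppose first that $\min\{b+1,b'\}\leq\ell$. Then $h'\leq(q-1)\ell\leq r$, and so $h(r)\leq2r$. Using $\ex'\geq0$ in (\ref{A}), we get
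$$\ex(V)\geq-r+h(z)-E(z)\geq h(m)-E(z)-3r.$$

Now suppose that $\min\{b+1,b'\}\geq\ell+1$, and let $y=z-\ell-1\geq0$. Since $T$ contains an independent set of size $\ell+1$, we have $2e(T)\leq y^2+2y(\ell+1)$. Since $d(u)+\mu(u)\geq q$ for all $u$, (\ref{exdef}) gives
$$\ex(T)\geq qz-2e(T)\geq q(\ell+1)+h(y)-2y(\ell+1).$$
On the other hand, $m\equiv b+1+y\pmod q$, so by Fact~\ref{h}(b) and (c),
$$h(m)\leq h'+b'+h(y)-2y(\ell+1).$$
As $q(\ell+1)-r\geq b'$, (\ref{A}) gives $\ex(V)\geq h(m)-E(r)$.\qed

\section{Preliminary results}\label{prelim}

In this section and the next, $k$ is sufficiently large, $q=k-1$, and
$$\delta=k^{-1/6},\qquad\beta=\frac{\delta(q-1)}2,\qquad\lambda=\frac{q+1}2-\frac1q.$$
Then $F(k,n)=\lambda(n-1)+1$. Define the {\em potential} of a nonempty vertex set $R$ in a graph $G$ by
$$\rho_G(R)=\lambda(|R|-1)+\frac{1-\delta}2\,h(|R|-1)+1-e(R).$$
Without the term containing $h$, this is the potential of~\cite{KY} up to normalization. Theorem~\ref{main} says that $\rho_G(V(G))\leq0$ for every $k$-critical graph $G$. We will use that for $1\leq x\leq q$,
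\begin{equation}\label{clique}
\lambda(x-1)-\binom x2=\frac{h(x-1)}2-\frac{x-1}q,
\end{equation}
and that $h(x-1)\geq q-1$ for $2\leq x\leq q$. The potential of a $k$-vertex set is its number of non-edges.

Let $G$ be a counterexample to Theorem~\ref{main} with the fewest vertices. Write $V=V(G)$, $n=|V|$ and $\rho=\rho_G$. Then $\rho(V)>0$ and $n\geq k+2$. By minimality,
\begin{equation}\label{min}
\begin{array}{c}
\mbox{a graph with fewer than $n$ vertices is $q$-colorable if all its}\\
\mbox{vertex sets of size at least $2$ have positive potential.}
\end{array}
\end{equation}

The next claim follows the scheme of~\cite[Section 3]{KY}: add a few edges to a dense set, color it, and contract the color classes. The new point is that this scheme tolerates the periodic term when $\delta>0$.

\begin{claim}\label{gap}
If $R\subsetneq V$ and $|R|\geq2$, then $\rho(R)>\beta$.
\end{claim}

\noindent{\bf Proof.} Choose such a set $R$ of minimum potential, and suppose that $\rho(R)\leq\beta$. By (\ref{clique}), every set of size between $2$ and $q$ has potential at least $(q-1)/2>\beta$. So $|R|\geq q+1$. Call the edges between $R$ and $V-R$ {\em cut edges}, and call their ends in $R$ {\em boundary vertices}.

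Let $\phi$ be any $q$-coloring of $G[R]$. Replace $R$ by a clique $X=\{x_1,\ldots,x_q\}$, and join $x_\alpha$ to each vertex of $V-R$ that has a neighbor of color $\alpha$ in $R$. The new graph has fewer than $n$ vertices. It is not $q$-colorable, since a coloring of it could be combined with $\phi$ to color $G$. Let $G'$ be a $k$-critical subgraph of it, and let $W=V(G')$. By minimality, $\rho_{G'}(W)\leq0$. Since $G'$ is not a subgraph of $G$, the number $x=|W\cap X|$ is positive. Also $W\not\subseteq X$.

Let $R'=R\cup(W-X)$. Let $g$ be the number of edges from $W-X$ to vertices $u\in R$ with $x_{\phi(u)}\notin W$. Then
$$e(R')\geq e(R)+|E(G')|-\binom x2+g,\qquad |R'|-1=(|R|-1)+(|W|-1)-(x-1).$$
By Fact~\ref{h}(a), $h(|R'|-1)\leq h(|R|-1)+h(|W|-1)+h(x-1)$. Together with (\ref{clique}), this gives
\begin{equation}\label{ext}
\rho(R')\leq\rho(R)-1+\frac{x-1}q-\frac\delta2\,h(x-1)-g.
\end{equation}
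In particular $\rho(R')<\rho(R)$, and so $R'=V$. If $x\geq2$, then (\ref{ext}) gives $\rho(V)\leq\rho(R)-\beta\leq0$, which is false. Thus for every $\phi$,
\begin{equation}\label{ext1}
x=1,\qquad R'=V,\qquad 0<\rho(V)\leq\rho(R)-1-g.
\end{equation}

Let $i$ be the integer with $i<\rho(R)\leq i+1$. Then $1\leq i\leq q/2$. There are at least $q\geq2i$ cut edges. We add at most $i$ edges to $G[R]$, as follows. If some $u\in R$ is incident with all but fewer than $i$ of the cut edges, then we join $u$ to all other boundary vertices. Otherwise, we can choose $i$ disjoint pairs of cut edges so that the two edges in each pair have different ends in $R$, and we join these two ends. (Here we use that a complete multipartite graph of order $N\geq2i$ with all parts of size at most $N-i$ has a matching of size $i$.) In both cases, every independent set of the new graph that contains two or more boundary vertices misses at least $i$ cut edges.

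By the choice of $R$ and (\ref{min}), the new graph has a $q$-coloring $\phi$. Apply (\ref{ext1}) to this $\phi$, and let $W\cap X=\{x_\alpha\}$. If at most one boundary vertex has color $\alpha$, then $G'$ is isomorphic to a proper subgraph of $G$, which is impossible. So at least two do, and therefore $g\geq i$. Now (\ref{ext1}) gives $\rho(V)\leq\rho(R)-1-i\leq0$, a contradiction.\qed

\section{Proof of Theorem~\ref{main}}\label{proof}

We keep the notation of Section~\ref{prelim}, and view $G$ as a critical $q$-pair with all lists equal to $[q]$. Thus $t(v)=d(v)-q$ and $\ex(V)=t(V)=2|E(G)|-qn$. Let $\sigma=q^{1/5}$.

\begin{claim}\label{light}
Every nonempty clique $K$ of $G$ satisfies $|K|(q-|K|)+t(K)>\sigma|K|$.
\end{claim}

\noindent{\bf Proof.} Suppose that $K$ violates the claim, and let $s=q-|K|$. Since $G$ contains no $K_k$, we have $0\leq s\leq\sigma$. For $u\in K$, let $N^*(u)=N(u)-K$, so that $|N^*(u)|=s+1+t(u)$. The average of $|N^*(u)|$ over $K$ is at most $\sigma+1\leq2\sigma$. Choose $u_0\in K$ with $|N^*(u_0)|\leq2\sigma$.

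Call a vertex outside $K$ a {\em hub} if it has at most $\beta/(4\sigma)$ non-neighbors in $K$. If there were $s+1$ hubs, then together with $K$ they would form a $k$-vertex set with at most
$$(s+1)\frac\beta{4\sigma}+\binom{s+1}2\leq\frac\beta2+2\sigma^2\leq\beta$$
non-edges. This contradicts Claim~\ref{gap}. So there are at most $s$ hubs.

Let $y\in N^*(u_0)$ be a vertex that is not a hub. Since $\sum_{u\in K}|N^*(u)|\leq2\sigma q$, it has a non-neighbor $u_y\in K$ with $|N^*(u_y)|\leq8\sigma^2q/\beta$. Clearly $u_y\neq u_0$. For every such $y$, add to $G-u_0$ all edges from $y$ to $N^*(u_y)$ and all edges from $u_y$ to $N^*(u_0)$. The number of added edges is at most
$$2\sigma\Big(\frac{8\sigma^2q}\beta+2\sigma\Big)=O(q^{23/30}).$$
This is less than $\beta$, which has order $q^{5/6}$. By Claim~\ref{gap} and (\ref{min}), the resulting graph has a $q$-coloring $\phi$.

Exactly $s+1$ colors do not appear on $K-u_0$. Since $\phi$ does not extend to $u_0$, all of them appear on $N^*(u_0)$. So one of them is the color of a vertex $y\in N^*(u_0)$ that is not a hub. Because of the added edges, $\phi(y)$ does not appear on $N^*(u_y)$, and $\phi(u_y)$ does not appear on $N^*(u_0)$. Give $u_0$ the color $\phi(u_y)$, and recolor $u_y$ with $\phi(y)$. This is a $q$-coloring of $G$, a contradiction.\qed

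Let $\eta=h(n-1)$. Since $\rho(V)>0$ and $2\lambda<q+1$,
\begin{equation}\label{counter}
\ex(V)<n+(1-\delta)\eta.
\end{equation}
Sum Claim~\ref{light} over the partition $\mathcal K$ given by Theorem~\ref{partition}. We get
$$\sigma n<\Lambda(\mathcal K)+\ex(V)\leq(C_1+1)(n+\eta)+C_1n\ln q.$$
Since $\sigma=q^{1/5}$ and $q$ is large, it follows that
\begin{equation}\label{nsmall}
n\leq\frac{2(C_1+1)\eta}\sigma.
\end{equation}
In particular, $\eta>0$ and $n\leq q^2$.

By Theorem~\ref{weak} and Fact~\ref{h}(a), $\ex(V)\geq h(n)-E(n)\geq\eta-q-E(n)$. Comparing this with (\ref{counter}) and using (\ref{nsmall}), we obtain
$$\delta\eta<n+q+E(n)=O(n\ln q)=O\Big(\frac{\eta\ln q}\sigma\Big).$$
Hence $\delta\sigma=O(\ln q)$. But $\delta\sigma\geq q^{1/30}/2$. For large $k$ this is a contradiction, and Theorem~\ref{main} is proved.\qed

\section{Sharpness}\label{sharp}

As before, $q=k-1$. Substitution in (\ref{upper}) shows that $U(k,n)$ agrees with (\ref{gallai}) for $k+2\leq n\leq2k-1$, and that $U(k,2k)=k^2-3$. These $q$ values of $n$ represent all residues modulo $q$. Also $U(k,n+q)=U(k,n)+(k+1)(k-2)/2$. So by (\ref{hajos}), along each residue class the integer $U(k,n)-f_k(n)$ starts at $0$ and never decreases.

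\medskip
\noindent{\bf Proof of Corollary~\ref{c1}.} We have $U(k,n)\leq F(k,n)+p(q-p)/2$, so the displayed bounds follow from Theorem~\ref{main}. Taking $p=\lfloor q/2\rfloor$ gives the statement on the upper limit. Finally, for every $k\geq4$, Theorem~\ref{weak} gives $2f_k(n)\geq qn+p(q-p)-q-E(n)$, while $2U(k,n)\leq qn+n+p(q-p)$.\qed

\noindent{\bf Proof of Corollary~\ref{c2}.} Each failure of equality in (\ref{hajos}) increases $U(k,n)-f_k(n)$ by at least $1$ along the residue class of $n$. So by Corollary~\ref{c1}, the total number of failures is at most
$$\sum_{p=0}^{q-1}k^{-1/6}\,\frac{p(q-p)}2=k^{-1/6}\,\frac{q^3-q}{12}\leq\frac{k^{17/6}}{12}.$$
\qed

\section{Concluding remarks}

1. We have not proved Conjecture~\ref{ore}, even for large $k$, and our results give no new exact value of $f_k(n)$. The loss $\delta$ is used twice. It absorbs the error in Theorem~\ref{weak}, and it supplies the gain in (\ref{ext}) when $x\geq2$. For $\delta=0$ that gain disappears, so an exact result would need a replacement for Claim~\ref{gap}.

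2. We have not optimized the exponent $1/6$ or computed $k_0$. A natural next goal is to prove $U(k,n)-f_k(n)=O(k\log k)$ for all $n$. Corollary~\ref{c1} gives this for $n=O(k)$.

3. Section~\ref{class} relies on all lists being drawn from the same $k-1$ colors. So our proof does not apply to list-critical graphs, for which even the analogue of Theorem~\ref{ky} is open; see~\cite{B}.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, The Probabilistic Method, 4th ed., Wiley, 2016.

\bibitem{B} P. Bradshaw, Density of list- and correspondence-critical graphs, arXiv:2608.06757, 2026.

\bibitem{D} G. A. Dirac, A theorem of R. L. Brooks and a conjecture of H. Hadwiger, {\em Proc. London Math. Soc.} (3) {\bf 7} (1957), 161--195.

\bibitem{G} T. Gallai, Kritische Graphen II, {\em Publ. Math. Inst. Hungar. Acad. Sci.} {\bf 8} (1963), 373--395.

\bibitem{GLP} R. J. Gould, V. Larsen, and L. Postle, Structure in sparse $k$-critical graphs, arXiv:2107.00976, 2021.

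\bibitem{KP1} T. Kelly and L. Postle, A local epsilon version of Reed's Conjecture, arXiv:1911.02672, 2019.

\bibitem{KP} T. Kelly and L. Postle, On the density of critical graphs with no large cliques, arXiv:1911.02661, 2019.

\bibitem{KS} A. V. Kostochka and M. Stiebitz, Excess in colour-critical graphs, {\em Bolyai Soc. Math. Stud.} {\bf 7} (1999), 87--99.

\bibitem{KY} A. Kostochka and M. Yancey, Ore's conjecture on color-critical graphs is almost true, {\em J. Combin. Theory Ser. B} {\bf 109} (2014), 73--101; arXiv:1209.1050.

\bibitem{KY2} A. Kostochka and M. Yancey, A Brooks-type result for sparse critical graphs, {\em Combinatorica} {\bf 38} (2018), 887--934; arXiv:1408.0846.

\bibitem{MR} M. Molloy and B. Reed, Graph Colouring and the Probabilistic Method, Springer, 2002.

\bibitem{O} O. Ore, The Four Color Problem, Academic Press, New York, 1967.

\bibitem{R} B. Reed, $\omega$, $\Delta$, and $\chi$, {\em J. Graph Theory} {\bf 27} (1998), 177--212.

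\end{thebibliography}
\end{document}
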